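\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{question}[defn]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\cost}{cost}
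\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Finiteness theorems for lattice polytopes with given local $h^*$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local $h^*$-polynomial of a lattice polytope bounds neither its volume nor its dimension. We prove that only flat polytopes are responsible for this. Let $P$ be a $d$-dimensional lattice polytope and $\nu$ the sum of the coefficients of its local $h^*$-polynomial. If $P$ has lattice width at least $2$, then its lattice volume is at most $(2d+2)^{2d+1}\max(\nu,1)$. If $P$ has lattice width at least $1000$, then $d\le 6\nu$. Hence, in all dimensions together, only finitely many lattice polytopes of width at least $1000$ have a given Hodge vector. For simplices this holds with the optimal threshold $3$.
\end{abstract}

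\maketitle

\section{Introduction}

This paper asks how much of a lattice polytope $P$ is controlled by its local $h^*$-polynomial $\ell^*_P$. For the ordinary $h^*$-polynomial the answer is classical. It determines the volume, so it leaves finitely many polytopes in each dimension \cite{LZ91}, and by Batyrev's theorem it leaves finitely many in all dimensions, up to lattice pyramids \cite{Bat06}. The local theory looks very different. Borger, Kretschmer and Nill \cite{BKN} studied \emph{thin} polytopes, those with $\ell^*_P=0$, extending a problem of Gelfand, Kapranov and Zelevinsky on simplices \cite[11.4.B]{GKZ}. They classified them in dimension three, characterized them in the Gorenstein case, and asked whether their lattice width can be arbitrarily large. Kurylenko \cite{Kur24} classified the thin $4$-simplices. Kurylenko and Nill \cite{KN26} constructed infinitely many polytopes with any given \emph{Hodge vector} (the coefficient vector of $\ell^*_P$ without its outer zeros), and asked which other infinite families exist.

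Our main results are two finiteness theorems in terms of the single number $\nu(P):=\ell^*_P(1)$. In a fixed dimension, the volume of a polytope of width at least two is bounded linearly in $\nu(P)$ (Theorem~\ref{thm:volume}). So an infinite family with a fixed Hodge vector and a fixed dimension consists of Cayley polytopes, with finitely many exceptions. Once the width exceeds an absolute constant, $\nu(P)$ also bounds the dimension (Theorem~\ref{thm:main}). This gives a local counterpart of Batyrev's theorem (Corollary~\ref{cor:finite}). No spanning, smoothness or Gorenstein hypothesis is needed. The case $\nu(P)=0$ answers the question on the width of thin polytopes in the negative (Corollary~\ref{cor:thin}).

\smallskip

The width condition in Theorem~\ref{thm:volume} is optimal. The constant $1000$ in Theorem~\ref{thm:main} is not. The best conceivable threshold for finiteness in all dimensions is $3$, and we reach it only for simplices (Corollary~\ref{cor:simplex}). We also do not classify the polytopes of width one with a given Hodge vector.

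The closest recent results that we know of are the following. Hofscheier and Kurylenko \cite{HK26} proved the Cayley conjecture: a lattice polytope of width at least two satisfies $\dim(P)\le 2\deg(P)$. This concerns the degree and gives no lower bound on $\ell^*_P$. Nill \cite{Nil26} proved that $\ell^*_P$ is real-rooted when the width is large in terms of the dimension.

\smallskip

The paper proceeds as follows. Section~\ref{sec:primer} collects what we need on the local $h^*$-polynomial and its Hodge-theoretic meaning. In Section~\ref{sec:blocks} we cut an arbitrary point configuration into blocks and derive a non-vanishing criterion, on which both theorems rest. Section~\ref{sec:volume} bounds the volume. In Section~\ref{sec:points} we find interior lattice points in small dilates of wide polytopes, and in Section~\ref{sec:main} we use them to bound the dimension.

\section{Background on the local $h^*$-polynomial}
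\label{sec:primer}

\subsection{Conventions}

Throughout, $P\subset\R^d$ is a $d$-dimensional lattice polytope with $d\ge1$, and $D:=d+1$. Its \emph{lattice volume} $\vol_\Z(P)$ is $d!$ times its volume. Its \emph{width} is the minimum of $\max_P u-\min_P u$ over all nonzero integral linear forms $u$. The polytopes of width one are the \emph{Cayley polytopes}.

We often identify $P$ with $P\times\{1\}\subset\R^D$. The last coordinate $h$ of $\R^D$ is the \emph{height}. A point of $\Z^D$ is \emph{interior} if it lies in the interior of the cone over $P$. We write $\ell^*_P(t)=\sum_{k=1}^d\ell^*_kt^k$ and $\nu(P)=\ell^*_P(1)$. For $d=1$ we have $\nu(P)=\vol_\Z(P)-1$.

\subsection{Triangulations}

The local $h^*$-polynomial was introduced by Stanley \cite{Sta92}; we use the notation of the survey in \cite[Section~2]{BKN}. The \emph{box group} of a lattice simplex $\sigma$ is
\[
G_\sigma:=\Bigl\{y\in(\R/\Z)^{\sigma}\;:\;\sum_{v\in\sigma}y_vv\in\Z^D\Bigr\},
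\]
where we identify $\sigma$ with its vertex set. It has order $\vol_\Z(\sigma)$, and $\nu(\sigma)$ counts its elements without a zero coordinate. We set $\nu(\emptyset)=1$.

\begin{thm}[{\cite{KS16}, see \cite[Sections 2.5 and 3.1]{BKN}}]\label{thm:known}\
\begin{enumerate}
\item For a lattice triangulation $\Delta$ of $P$ we have
\[
\nu(P)=\sum_{\sigma\in\Delta}\nu(\sigma)\,\ell_{\Delta,\sigma}(1).
\]
The relative local $h$-polynomial $\ell_{\Delta,\sigma}$ has nonnegative integer coefficients. It depends only on the poset of faces of $P$ containing $\sigma$ and on the links of $\sigma$ in these faces.
\item If $Q\subseteq P$ is a $d$-dimensional lattice polytope, then $\nu(Q)\le\nu(P)$.
\item If $P$ is a lattice pyramid, then $\nu(P)=0$.
\end{enumerate}
\end{thm}

\subsection{Hodge theory}\label{subsec:hodge}

Let $d\ge2$, and let $A$ be a set of lattice points with convex hull $P$, viewed in $\Z^D$. Let $\Lambda_A\subseteq\Z^D$ be the lattice that it generates, and put
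\[
G:=\Z^D/\Lambda_A .
\]
Let $f$ be a Laurent polynomial on $\mathbb T=(\C^*)^d$ with support $A$ whose coefficients are algebraically independent over $\Q$. Let $Z_f\subset\mathbb T$ be its zero set, and let
\[
V:=W_{d-1}H^{d-1}(Z_f,\C)
\]
be the part of lowest weight. The finite group $\Hom(G,\C^*)$ acts on $\mathbb T$ and preserves $Z_f$, so $V=\bigoplus_{\chi\in G}V_\chi$. For $m=(m',k)\in\Z^D$ with $k\ge1$ put
\[
\omega_m:=\frac{x^{m'}}{f^k}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.
\]
We call $m$ \emph{active} if it is interior and $\omega_m$ is not exact on $\mathbb T\setminus Z_f$.

\begin{thm}\label{thm:hodge}\
\begin{enumerate}
\item We have $\ell^*_k=\dim\Gr_F^{d-k}V$. In particular, $\nu(P)=\dim V$.
\item If $m\in\chi$ is active of height $k$, then $\Res\omega_m$ is a nonzero element of $F^{d-k}V_\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite{BB96,BM03,KS16}. Part (2) goes back to \cite{Bat93}, and we recall the reason. Let $\overline Z$ be the smooth closure of $Z_f$ in a smooth projective toric variety $X$ whose fan refines the normal fan of $P$. As $m$ is interior, $\omega_m$ has no poles on $X$ apart from a pole of order at most $k$ along $\overline Z$. So its class lies in $F^{d+1-k}W_{d+1}H^d(\mathbb T\setminus Z_f)$. The kernel of the residue map comes from $H^d(\mathbb T)$, which is pure of weight $2d>d+1$.
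\end{proof}

Thus $\nu(P)$ is at least the number of classes $\chi\in G$ that contain an active point. Active points of small height give a second lower bound.

\begin{prop}\label{prop:length}
If both $\chi$ and $-\chi$ contain an active point of height $c$, then $\nu(P)\ge d+2-2c$.
\end{prop}

\begin{proof}
As $f$ varies in a Zariski open set of polynomials with support $A$, the spaces $V_\chi$ form a complex variation of Hodge structure. We claim that its local system is irreducible.

Let $X_P$ be the projective toric variety of $P$, and $X_P\to\mathbb P^{|A|-1}$ the finite map given by $A$. The direct image of the intersection complex is a sum $\bigoplus_\chi K_\chi$. Each $K_\chi$ is the intermediate extension of a rank one local system on the dense orbit of the image, so it is simple. The Radon transform is an equivalence between the categories of perverse sheaves, modulo constant ones, on a projective space and on its dual \cite[\S5]{Bry86}. Hence the $\chi$-part of the local system $\IH^{d-1}(Y_f)$, where $Y_f$ is the closure of $Z_f$ in $X_P$, has at most one non-trivial irreducible constituent.

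By the decomposition theorem and the global invariant cycle theorem \cite{dCM09}, this local system is semisimple, and its invariant classes come from $\IH^{d-1}(X_P)$. The restriction $\IH^{d-1}(Y_f)\to H^{d-1}(Z_f)$ has image $V$. It kills the invariant classes, because on them it factors through $H^{d-1}(\mathbb T)$, which has weight $2d-2>d-1$. This proves the claim.

If $\Gr_F^pV_\chi=0$, then $F^pV_\chi=F^{p+1}V_\chi$ is flat by Griffiths transversality, so it is $0$ or $V_\chi$. Therefore the integers $k$ with $\Gr_F^{d-k}V_\chi\ne0$ form an interval $I_\chi$. By Theorem~\ref{thm:hodge}(2), both $I_\chi$ and $I_{-\chi}$ contain an integer $\le c$. Complex conjugation gives $I_\chi=d+1-I_{-\chi}$. So $I_\chi$ has at least $d+2-2c$ elements.
\end{proof}

\section{Block decompositions and non-vanishing}
\label{sec:blocks}

We keep the notation of Subsection~\ref{subsec:hodge}.

\subsection{Block decompositions}

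\begin{defn}\label{def:block}
Let $A=A_1\sqcup\dots\sqcup A_r$ be a partition with chosen points $v_i\in A_i$. Put $L_i:=\lin(A_1\cup\dots\cup A_i)$ and $L_0:=0$. Let $W_i$ be the space of linear forms on $L_i$ that vanish on $L_{i-1}$ and on $v_i$, and let $e_i:=\dim W_i$. We call this a \emph{block decomposition} if the following holds for each $i$.
\begin{enumerate}
\item There is a linear form $u_i$ on $\R^D$ that equals $1$ on $A_i$ and $0$ on $A\setminus A_i$.
\item There are real numbers $(\lambda_v)_{v\in A_i}$ with sum zero such that $\sum_v\lambda_vz(v)=0$ for all $z\in W_i$, and the quadratic form $z\mapsto\sum_v\lambda_vz(v)^2$ on $W_i$ is nondegenerate.
\end{enumerate}
\end{defn}

The forms $u_i$ are rational and integral on $\Lambda_A$, but they need not be integral on $\Z^D$. We have $\sum_iu_i=h$ and $\sum_i(e_i+1)=D$. For example, the vertices of a simplex form $D$ blocks with $e_i=0$.

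The following construction is a variant of the iterated circuits used in the study of dual defective toric varieties \cite{Est18,FI21}.

\begin{lem}\label{lem:block}
The set $A$ has a block decomposition, in which $v_1\in A$ may be prescribed.
\end{lem}

\begin{proof}
Call a subspace $L$ spanned by points of $A$ \emph{level} if some linear form $h_L$ vanishes on $L$ and equals $1$ on $A\setminus L$. The subspace $L_0=0$ is level. Given a level subspace $L_{i-1}\ne\R^D$, choose any $v_i\in A\setminus L_{i-1}$.

Consider the subspaces $L\supseteq L_{i-1}+\R v_i$ spanned by points of $A$ for which condition (2) holds with $L_i=L$ and $A_i=(A\cap L)\setminus L_{i-1}$. The requirement $\sum\lambda_v=0$ can be ignored, since $\lambda_{v_i}$ does not enter the other two. The subspace $L_{i-1}+\R v_i$ qualifies. Let $L$ be a maximal one, with coefficients $\lambda$.

Suppose that $L$ is not level. Then the images of $A\setminus L$ in $\R^D/L$ satisfy a linear relation whose coefficient sum is nonzero. As circuits span all relations, there is a circuit $B\subseteq A\setminus L$ of these images whose relation $(\gamma_v)_{v\in B}$ has $\sum\gamma_v\ne0$. Let $L':=L+\lin(B)$. The dual of $L'/L$ is the hyperplane $\{\xi\in\R^B:\sum\gamma_v\xi_v=0\}$. The form $\sum\gamma_v\xi_v^2$ is nondegenerate on it, since it is the orthogonal complement of the non-isotropic vector $(1,\dots,1)$.

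Extend $\gamma$, using points of $(A\cap L)\setminus L_{i-1}$, to a relation $\tilde\gamma$ modulo $L_{i-1}+\R v_i$. On the dual of $L'/(L_{i-1}+\R v_i)$, the quadratic form of $\lambda$ has radical $(L'/L)^*$. The form of $\tilde\gamma$ is nondegenerate on this radical. So $\lambda+\varepsilon\tilde\gamma$ gives a nondegenerate form for small $\varepsilon\neq0$, which contradicts the maximality of $L$.

Hence $L_i:=L$ is level. We continue until $L_r=\R^D$, and put $u_i:=h_{L_{i-1}}-h_{L_i}$.
\end{proof}

\subsection{A non-vanishing criterion}

Fix a block decomposition of $A$.

\begin{prop}\label{prop:active}
Let $m$ be an interior point such that no $u_i(m)-e_i/2$ is a positive integer. Then $m$ is active.
\end{prop}

\begin{proof}
We construct a formal period of $\omega_m$, by the method of stationary phase, near a polynomial in which every block acquires a node.

Exactness of $\omega_m$ is a linear condition over the field generated by the coefficients $a_v$ of $f$. So we may replace them by any algebraically independent elements of a field $K$ of characteristic zero. Use monomials $x^n$ with $n\in\Z^D$, and let $\Phi:=\sum_{v\in A}a_vx^v$. For a linear form $u$ define the derivation $\partial_u x^n:=u(n)x^n$, and put $\nabla_u g:=\partial_ug+g\,\partial_u\Phi$. Let $R$ be the span of the monomials of positive height. The map $x^n\mapsto(-1)^{h(n)}(h(n)-1)!\,\omega_n$ identifies $R/\nabla_hR$ with the space of top forms on the complement of $Z_f$, and it takes $\sum_u\nabla_uR$ onto the exact forms. So it suffices to find a $K$-linear functional $\varphi$ with $\varphi\circ\nabla_u=0$ for all $u$ and $\varphi(x^m)\ne0$.

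\emph{A model functional.} Let $\zeta=(\zeta_1,\dots,\zeta_e)$ and $s$ be variables. For $\rho\in\Q$ and $\alpha\in\Z_{\ge0}^e$ put
\[
\langle s^\rho\zeta^\alpha\rangle:=\frac{g_\alpha}{\Gamma\bigl(1+\frac{e+|\alpha|}{2}-\rho\bigr)},
\]
where $g_\alpha$ is the moment of the standard Gaussian. The moments satisfy $g_0=1$, and raising $\alpha_l$ by $2$ multiplies $g_\alpha$ by $\alpha_l+1$; they vanish if some $\alpha_l$ is odd. Let $\Phi_0:=s(1-\frac12\sum_l\zeta_l^2)$. These rules and $\Gamma(z+1)=z\Gamma(z)$ give
\begin{equation}\label{eq:parts}
\langle\xi g+g\,\xi\Phi_0\rangle=0\qquad\text{for }\xi=s\partial_s\text{ and }\xi=\partial_{\zeta_l}.
\end{equation}
We take the product of these functionals over all blocks, with variables $s_i$ and $\zeta_i=(\zeta_{i1},\dots,\zeta_{ie_i})$. Then \eqref{eq:parts} holds for $\Phi_0:=\sum_is_i(1-\frac12\sum_l\zeta_{il}^2)$.

\emph{Scaling.} Choose a complement $E_i$ of $L_{i-1}+\R v_i$ in $L_i$, so that $\R^D=\bigoplus_i(\R v_i\oplus E_i)$. Extend the forms in $W_i$ by zero on the summands other than $E_i$. Then the dual of $\R^D$ is the direct sum of the lines $\R u_i$ and the spaces $W_i$. Choose complex linear coordinates $\zeta_i$ on $W_i\otimes\C$ in which the form of Definition~\ref{def:block}(2) is $-\sum_l\zeta_{il}^2$. Write $\zeta_i(n)$ for the value at $n$ of the linear form with coordinates $\zeta_i$.

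Let $b_v$ $(v\in A)$ be indeterminates, let $K$ be the field of Puiseux series in $\tau$ over $\C(b_v:v\in A)$, and let $n_i:=3^{r-i}$. For $v\in A_i$ put
\[
a_v:=\lambda_v+\delta_{v,v_i}\tau^{2n_i}+b_v\tau^{2n_1+1}.
\]
These elements are algebraically independent. Substitute
\[
x^n\longmapsto\prod_i(\tau^{-2n_i}s_i)^{u_i(n)}\cdot\exp\Bigl(\sum_j\tau^{n_j}\zeta_j(n)\Bigr).
\]
The operators $\partial_u$ become $K$-linear combinations of the $s_i\partial_{s_i}$ and $\partial_{\zeta_{il}}$. For $v\in A_i$ we have $\zeta_j(v)=0$ if $j>i$, and $n_j>2n_i$ if $j<i$. Hence Definition~\ref{def:block}(2) shows that $\Phi$ becomes $\Phi_0+\Phi_1$, where $\Phi_1$ is a power series in $\tau$ without constant term whose coefficients are polynomials in the $s_i$ and $\zeta_{il}$.

Define $\varphi(g):=\langle g\exp(\Phi_1)\rangle$, applying $\langle\,\cdot\,\rangle$ to each coefficient of the expansion in $\tau$. By \eqref{eq:parts} we have $\varphi\circ\nabla_u=0$. Up to a power of $\tau$,
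\[
\varphi(x^m)=\prod_{i=1}^r\frac{1}{\Gamma(1+e_i/2-u_i(m))}+O(\tau),
\]
and the product is nonzero by assumption.
\end{proof}

\subsection{Counting regular classes}

Each $u_i$ induces a homomorphism $G\to\Q/\Z$.

\begin{defn}
A class $\chi\in G$ is \emph{regular} if $u_i(\chi)\not\equiv e_i/2\pmod\Z$ for all $i$.
\end{defn}

If $\chi$ is regular, then so is $-\chi$. Every class contains interior points, and all interior points in a regular class are active by Proposition~\ref{prop:active}. So $\nu(P)$ is at least the number of regular classes. We count these by orthogonality of characters. The same device gives the base case of the induction in \cite{HK26}.

\begin{prop}\label{prop:count}
Suppose that $r\ge2$ and that $P$ has width at least $3$. Then there are at least $\max(r-1,|G|/2^r)$ regular classes. If the width is at least $31$, then there are at least $\sqrt{|G|}$.
\end{prop}

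\begin{proof}
For $I\subseteq\{1,\dots,r\}$ let $\psi_I:=\exp(2\pi\sqrt{-1}\sum_{i\in I}u_i)$, a character of $G$. Let $\varepsilon_I:=\prod_{i\in I}(-1)^{e_i+1}$. The regular classes form the support of
\[
p:=\prod_{i=1}^r\bigl(1-(-1)^{e_i}\psi_{\{i\}}\bigr)=\sum_I\varepsilon_I\psi_I .
\]
If $\psi_I=\psi_J$, then $\sum_Iu_i-\sum_Ju_i$ is integral on $\Z^D$ and takes values in $\{-1,0,1\}$ on $A$. By the width assumption it is constant on $A$. So the $\psi_I$ are distinct, except that $\psi_\emptyset=\psi_{\{1,\dots,r\}}$. In particular $p\ne0$. The uncertainty principle $|\supp p|\cdot|\supp\hat p|\ge|G|$ gives $|\supp p|\ge|G|/2^r$.

Next, write $[i]=\{1,\dots,i\}$ and $\varepsilon=\varepsilon_{[r]}$. The $r\times r$ matrix with entries $\varepsilon_{[i]}\varepsilon_{[j]}\,\hat p(\psi_{[i]}\psi_{[j]}^{-1})$ is a sum of $|\supp p|$ matrices of rank one. Its entries are $1$ below the diagonal, $\varepsilon$ above it, and $1+\varepsilon$ on it. For either sign $\varepsilon$, such a matrix has rank at least $r-1$.

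Finally, if the width is at least $31$, then the forms $\sum_{i<r}k_iu_i$ with $0\le k_i\le15$ give distinct characters of $G$, by the same argument. So $|G|\ge16^{r-1}\ge4^r$, and $|G|/2^r\ge\sqrt{|G|}$.
\end{proof}

For the vertex set of a simplex we have $r=d+1$ and $|G|=\vol_\Z(P)$. Here $\nu(P)$ is the Newton number of \cite{GKZ}. Since lattice polytopes of bounded dimension and volume fall into finitely many isomorphism classes \cite{LZ91}, we obtain the following.

\begin{cor}\label{cor:simplex}
A $d$-dimensional lattice simplex $P$ of width at least $3$ satisfies $d\le\nu(P)$ and $\vol_\Z(P)\le2^{d+1}\nu(P)$. In particular, only finitely many such simplices, in all dimensions together, have a given Newton number.
\end{cor}

\begin{ex}\label{ex:two}
For odd $d$, the dilate $2\Delta_d$ of the unimodular simplex has width $2$ and local $h^*$-polynomial $t^{(d+1)/2}$. So the threshold $3$ cannot be lowered.
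\end{ex}

\section{Bounding the volume}
\label{sec:volume}

\subsection{The volume theorem}

\begin{thm}\label{thm:volume}
Let $P$ be a $d$-dimensional lattice polytope of width at least $2$. Then
\[
\vol_\Z(P)\le(2d+2)^{2d+1}\max(\nu(P),1).
\]
\end{thm}

\begin{cor}\label{cor:fixed}
For all $d$ and $N$ there are, up to isomorphism, only finitely many $d$-dimensional lattice polytopes with $\nu(P)\le N$ that are not Cayley polytopes.
\end{cor}

Lattice pyramids and the twists of \cite{KN26} show that Cayley polytopes have to be excluded. As $\nu(P)\le\vol_\Z(P)$, the linear dependence on $\nu(P)$ is optimal as well.

The idea of the proof is to contract a simplex with a large box group. The contracted polytope may be thin, but a sufficiently high pyramid over it is not.

\begin{lem}\label{lem:pyramid}
Let $P'\subset\R^{n}$, $n\ge1$, be an $n$-dimensional lattice polytope of width at least $2$ that contains the origin. Let $\Delta'$ be a lattice triangulation of $P'$ all of whose maximal cells have the origin as a vertex. Then there are a cell $\{0\}\sqcup\rho$ of $\Delta'$ and numbers $y_v\in(0,1)$, $v\in\rho$, such that
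\[
\sum_{v\in\rho}y_vv\in\Z^n\qquad\text{and}\qquad\ell_{\Delta',\{0\}\cup\rho}\ne0 .
\]
Here $\rho$ may be empty.
\end{lem}

\begin{proof}
Let $M>\max(2,\vol_\Z(P'))$ be a prime. Let $q:=(0,M)\in\R^n\times\R$ and $P'':=\conv(P'\times\{0\},q)$. We first show that $\nu(P'')>0$.

Take a block decomposition $A_1,\dots,A_r$ of the set formed by the origin and the vertices of $P'$, with $v_1$ the origin. Adding the block $A_{r+1}=\{q\}$, with $e_{r+1}=0$, gives a block decomposition for $P''$. In coordinates $(x,z,h)$, the forms $u_2,\dots,u_r$ depend only on $x$, while
\[
u_{r+1}=z/M,\qquad u_1=h-z/M-u_2-\dots-u_r .
\]
No non-empty sum of distinct forms among $u_2,\dots,u_r$ is integral, since $P'$ would then have width one. So the function $\prod_{i=2}^r(1-(-1)^{e_i}\exp(2\pi\sqrt{-1}\,u_i(x)))$ on $\Z^n$ has mean value $1$. Choose $x\in\Z^n$ where it does not vanish. The regularity conditions for $u_1$ and $u_{r+1}$ then exclude at most two residues of $z$ modulo $M$. Hence there is a regular class, and $\nu(P'')>0$.

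Let $\Delta''$ be the cone over $\Delta'$ with apex $q$, and apply Theorem~\ref{thm:known}(1). The terms with $q\notin\sigma$ do not depend on $M$. For $M=1$ we would get a lattice pyramid, so these terms vanish. Thus there is a cell $\sigma=\{q\}\sqcup\sigma'$ with $\ell_{\Delta'',\sigma}\ne0$ and with an element $y\in G_\sigma$ without zero coordinates. Its coordinate $y_q$ has order $M$.

Suppose that $0\notin\sigma'$. Then $\{0\}\cup\sigma'$ is a cell of $\Delta'$, and moving the coordinate $y_q$ to the vertex $0$ gives an element of its box group of order divisible by $M$. This is impossible, as $M>\vol_\Z(P')$. So $\sigma'=\{0\}\sqcup\rho$, and $\sum_{v\in\rho}y_vv\in\Z^n$.

Finally, the faces of $P''$ and the cells of $\Delta''$ containing $\{0,q\}$ are the cones over the faces of $P'$ and the cells of $\Delta'$ containing $0$. So $\ell_{\Delta',\{0\}\cup\rho}=\ell_{\Delta'',\sigma}\ne0$.
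\end{proof}

\begin{prop}\label{prop:simplex}
Let $P$ have width at least $2$, and let $S$ be a $d$-dimensional simplex spanned by vertices of $P$. Then $\vol_\Z(S)=\alpha\beta$, where $\alpha$ is a product of at most $D$ positive integers smaller than $2D$, and $\beta$ is an integer with $\beta\le\max(2\nu(P),1)$.
\end{prop}

\begin{proof}
For $T\subseteq S$ we view $G_T$ as a subgroup of $G_S$. Start with $T=S$. As long as some coordinate $y_v$ with $v\in T$ takes fewer than $2D$ values on $G_T$, remove $v$ from $T$. For the final set $T$, the index $\alpha:=[G_S:G_T]$ has the required form. Put $\beta:=|G_T|$. If $T=\emptyset$, then $\beta=1$. Otherwise, each coordinate in $T$ vanishes on at most a fraction $1/(2D)$ of any coset of $G_T$ in $(\R/\Z)^T$. Hence
\begin{equation}\label{eq:half}
\text{every coset of $G_T$ contains at least $\beta/2$ elements without a zero coordinate.}
\end{equation}
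If $T=S$, this gives $\nu(P)\ge\nu(S)\ge\beta/2$.

So let $\emptyset\ne T\ne S$. Let $\pi\colon\Z^D\to\Z^n$ be the quotient by $\lin(T)\cap\Z^D$. The polytope $P':=\pi(P)$ is $n$-dimensional and contains $0=\pi(T)$. It has width at least $2$, since nonzero integral forms on $\Z^n$ pull back to integral forms that are not constant on $P$.

Let $B$ consist of $T$ and of one vertex of $P$ above each nonzero vertex of $P'$. Then $Q:=\conv(B)$ is $d$-dimensional, and $\pi(Q)=P'$. Assign the weight $-1$ to the points of $T$, and small generic weights to the other points of $B$. This defines regular triangulations $\Delta$ of $Q$ and $\Delta'$ of $P'$, and every maximal cell of $\Delta'$ contains $0$. An affine function on $Q$ that is constant on $T$ descends to $P'$. Therefore $\pi$ matches the faces of $Q$ and the cells of $\Delta$ containing $T$ with the faces of $P'$ and the cells of $\Delta'$ containing $0$.

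Take $\rho$ and $(y_v)_{v\in\rho}$ from Lemma~\ref{lem:pyramid}, and identify $\rho$ with its lift to $B$. Then $\ell_{\Delta,T\cup\rho}=\ell_{\Delta',\{0\}\cup\rho}\ne0$. The extensions of $(y_v)_{v\in\rho}$ to an element of $G_{T\cup\rho}$ form a coset of $G_T$. So $\nu(T\cup\rho)\ge\beta/2$ by \eqref{eq:half}, and Theorem~\ref{thm:known} gives $\nu(P)\ge\nu(Q)\ge\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The case $d=1$ is clear, so let $d\ge2$. Let $S$ have maximal volume among the simplices spanned by vertices of $P$. By Cramer's rule, all barycentric coordinates with respect to $S$ are at least $-1$ on $P$. So $P$ lies in a translate of $(d+2)S$. Proposition~\ref{prop:simplex} gives
\[
\vol_\Z(P)\le(d+2)^d(2d+2)^{d+1}\max(2\nu(P),1),
\]
and $2(d+2)^d\le(2d+2)^d$.
\end{proof}

We will need one more consequence. If $A$ is the vertex set of $P$, then $|G|$ divides $\vol_\Z(S)$.

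\begin{cor}\label{cor:primes}
Let $P$ have width at least $2$, and let $A$ be its vertex set. Then every prime divisor of $|G|$ is at most $2\max(D,\nu(P))$.
\end{cor}

\section{Interior lattice points in small dilates}
\label{sec:points}

To apply Proposition~\ref{prop:length}, we need interior points of height well below $d/2$ in prescribed classes. In this section $P$ is viewed in $\R^d$.

\begin{prop}\label{prop:points}
Let $P$ have dimension $d\ge2$ and width at least $1000$. Let $\Lambda\subseteq\Z^d$ be a sublattice of index at most $6^{d/3}$ that contains the vertices of $P$. Put $c:=\lfloor5d/12\rfloor+1$. Then $\intr(cP)$ contains a point of every coset of $\Lambda$ in $\Z^d$.
\end{prop}

The proof follows Helmke's approach to Fujita's conjecture \cite{Hel97}. We cut down log canonical centers at a point of a torus and keep track of a deficit. The toric input is that every subvariety of the torus has large degree.

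\subsection{Degrees of subvarieties}

Let $\mathbb T_0$ be the torus with character lattice $\Lambda$. Let $o$ be its identity, with maximal ideal $\m$. Let $R_k$ be the span of the characters in $kP\cap\Lambda$.

\begin{lem}\label{lem:section}
Let $Y\subseteq\mathbb T_0$ be an irreducible subvariety through $o$ of dimension $j\ge d/3$, with $\mult_oY\le2^d$. Then for large $k$ there is $g\in R_k$ that does not vanish on $Y$ and lies in $\m^{8k}+I_Y$.
\end{lem}

\begin{proof}
Choose $j$ characters that are algebraically independent on $Y$. Take a monomial valuation, with rationally independent real weights, on the field that they generate, and extend it to $\C(Y)$. Its values on characters define a surjection $\pi\colon\Lambda\to\Z^j$, which we extend linearly to $\R^d$. Characters with distinct values are linearly independent on $Y$. Hence
\[
\dim R_k|_Y\ \ge\ |\pi(kP\cap\Lambda)|\ \ge\ \vol(\pi(P))\,k^j\,(1-o(1)),
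\]
where the volume is taken with respect to $\Z^j$.

A $j$-dimensional convex body $Q$ of lattice width at least $w$ satisfies $j!\vol(Q)\ge(\pi_0w/8)^j$, where $\pi_0=3.14\ldots$ (compare \cite{ABT16}). Indeed, the polar of $Q-Q$ has volume at most $(2/w)^j$ by Minkowski's theorem. The product of the volumes of $Q-Q$ and its polar is at least $\pi_0^j/j!$ by \cite{Kup08}. Finally $\vol(Q-Q)\le4^j\vol(Q)$ by \cite{RS57}.

The polytope $\pi(P)$ has width at least $1000$ with respect to $\pi(\Z^d)$, and this lattice contains $\Z^j$ with index at most $6^{d/3}\le6^j$. So $j!\vol(\pi(P))\ge(392/6)^j>65^j$. On the other hand, $\mult_oY\le8^j$, so $\mathcal O_{Y,o}/\m^{8k}$ has length at most $64^jk^j/j!+O(k^{j-1})$. Thus the map $R_k|_Y\to\mathcal O_{Y,o}/\m^{8k}$ is not injective for large $k$.
\end{proof}

\subsection{Log canonical centers}

We use the language of \cite[Chapter~9]{Laz04}. Let $B$ be an effective $\Q$-divisor on $\mathbb T_0$ that is log canonical (lc) at $o$. Its \emph{deficit} is the rational number
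\[
\dfc(B):=\max\{b\ge0:(B,\m^b)\text{ is lc at }o\}.
\]
We need the following results.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is not klt at $o$, then there is a smallest lc center $Y(B)$ through $o$ \cite[Proposition~1.5]{Kaw97}. If $B$ is klt at $o$, we put $Y(B):=\mathbb T_0$.
\item The variety $Y(B)$ has a rational singularity at $o$ \cite[Theorem~7.2]{FG12}. So its multiplicity there is at most $\binom{d-1}{j-1}\le2^d$ when $j=\dim Y(B)\ge1$ \cite[Theorem~3.1]{HW15}; see also \cite{Hel97}.
\item Multiplier ideals satisfy the summation formula \cite{JM08}
\[
\mathcal J\bigl(B,(\mathfrak a+\mathfrak a')^a\,\mathfrak b^b\bigr)=\sum_{a_1+a_2=a}\mathcal J\bigl(B,\mathfrak a^{a_1}\mathfrak a'^{\,a_2}\,\mathfrak b^b\bigr).
\]
\end{enumerate}

\begin{lem}\label{lem:drop}
Let $Y=Y(B)$. If $(B,(\mathfrak a+I_Y)^a\,\m^b)$ is lc at $o$, then so is $(B,\mathfrak a^a\m^b)$. Moreover, $\dfc(B)\le\dim Y$.
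\end{lem}

\begin{proof}
Both claims are clear for $Y=\mathbb T_0$. Otherwise let $E$ be a divisor with center $Y$ and log discrepancy zero for $B$. Let $A_E$ be its log discrepancy for the zero divisor.

Multiplying $B$, $a$ and $b$ by $1-\eta$, for a small rational $\eta>0$, gives a pair that is klt at $o$. By (c) there are $a_1+a_2=(1-\eta)a$ such that $((1-\eta)B,\mathfrak a^{a_1}I_Y^{a_2}\m^{(1-\eta)b})$ is klt at $o$. Testing this on $E$ gives $a_2<\eta A_E$. Letting $\eta\to0$ proves the first claim.

Let $j=\dim Y$. If $j=0$, then $\dfc(B)=0$. Otherwise choose a reduction of the maximal ideal of $\mathcal O_{Y,o}$ with $j$ generators, and lift them to generators of an ideal $\mathfrak q$. There is $n_0$ with $\m^{n+n_0}\subseteq\mathfrak q^n+I_Y$ near $o$ for all $n$. By the first claim, $(B,\mathfrak q^{\dfc(B)n/(n+n_0)})$ is lc at $o$. The log canonical threshold of $\mathfrak q$ is at most $j$, so $\dfc(B)\le j$.
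\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
We consider divisors $B=\sum_ia_i\dv(g_i)$ with $a_i\in\Q_{>0}$ and $0\ne g_i\in R_{k_i}$, and put $\cost(B):=\sum_ia_ik_i$. We construct a sequence of such divisors that are lc at $o$ and satisfy
\begin{equation}\label{eq:invariant}
8\cost(B)+\dfc(B)\le d .
\end{equation}
We start with $B=0$, whose deficit is $d$.

Suppose that $Y=Y(B)$ has dimension at least $d/3$. By (b) we may take $g\in R_k$ as in Lemma~\ref{lem:section}. Every lc center through $o$ contains $Y$, so $g$ vanishes on none of them. Hence the largest $a$ for which $B':=B+a\dv(g)$ is lc at $o$ is a positive rational number. The divisor $B'$ has an lc center through $o$ inside $\{g=0\}$, and the lc centers of $B$ remain lc centers of $B'$. So $Y(B')\subsetneq Y$.

As $g\in\m^{8k}+I_Y$, the pair $(B,(\m^{8k}+I_Y)^a\m^{\dfc(B')})$ is lc at $o$. Lemma~\ref{lem:drop} gives $\dfc(B)\ge\dfc(B')+8ka$. Since $\cost(B')=\cost(B)+ka$, the divisor $B'$ again satisfies \eqref{eq:invariant}.

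After finitely many steps we have $\dfc(B)\le\dim Y(B)<d/3$. Then \eqref{eq:invariant} yields
\[
\cost(B)+\dfc(B)\le\frac d8+\frac78\dfc(B)<\frac{5d}{12}<c .
\]
Replace $B$ by $(1-\eta)B$ for a small rational $\eta>0$. The deficit is continuous in $\eta$, as one sees on a log resolution. So we may assume that $B$ is klt near $o$ and that $b:=\dfc(B)$ still satisfies $\cost(B)+b<c$. Let $\mathfrak d\subset R_1$ be the linear system of polynomials vanishing at $o$. It generates $\m$ near $o$, because $P\cap\Lambda$ affinely spans $\R^d$. So $o$ is an isolated point of the zero locus of $\mathcal J(B+b\,\mathfrak d)$.

Now pull back along the \'etale map $\mathbb T\to\mathbb T_0$, whose kernel is $H=\Hom(\Z^d/\Lambda,\C^*)$. Let $X\supset\mathbb T$ be a smooth projective toric variety whose fan refines the normal fan of $P$, and let $\mathcal L$ be the nef and big divisor given by $P$. Each $g_i$ is a section of $k_i\mathcal L$, and $\mathfrak d\subseteq|\mathcal L|$. We obtain a multiplier ideal $\mathcal J$ on $X$ whose zero locus has all points of $H$ as isolated points. As $c>\cost(B)+b$, Nadel's theorem \cite[Theorem~9.4.8]{Laz04} gives
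\[
H^1\bigl(X,\mathcal O(K_X+c\mathcal L)\otimes\mathcal J\bigr)=0 .
\]
So the sections of $K_X+c\mathcal L$ restrict onto all functions on $H$. These sections are spanned by monomials with exponents in $\intr(cP)\cap\Z^d$. Hence every character of $H$, that is, every coset of $\Lambda$, occurs among these exponents.
\end{proof}

\section{Bounding the dimension}
\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $P$ be a $d$-dimensional lattice polytope of width at least $1000$. Then $\ell^*_P(1)\ge d/6$.
\end{thm}

\begin{proof}
The case $d=1$ is clear. Let $d\ge2$, and suppose that $\nu:=\nu(P)<d/6$. Translate $P$ so that the origin is a vertex, and let $A$ be the vertex set. Then $G=\Z^d/\Lambda_0$, where $\Lambda_0\subseteq\Z^d$ is generated by the vertices. Let $c:=\lfloor5d/12\rfloor+1$, and note that
\[
d+2-2c\ge d/6\qquad\text{and}\qquad d(d+1)/3\le6^{d/3}.
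\]
By Proposition~\ref{prop:length}, it suffices to find a class $\chi$ such that both $\chi$ and $-\chi$ contain an active point of height $c$. Fix a block decomposition of $A$.

\emph{Case $r\ge2$.} By Proposition~\ref{prop:count} there is a regular class $\chi$, and $|G|\le\nu^2\le6^{d/3}$. So Proposition~\ref{prop:points} applies to $\Lambda_0$. It gives interior points of height $c$ in $\chi$ and in $-\chi$. They are active because both classes are regular.

\emph{Case $r=1$.} Here $u_1=h$ and $e_1=d$. If $d$ is odd, then $c-d/2$ is not an integer. If $d$ is even, then $c\le d/2$. In both cases, all interior points of height $c$ are active by Proposition~\ref{prop:active}.

We claim that $|G|\le\nu$. Otherwise let $G'$ be a quotient of $G$ of smallest order greater than $\nu$. If $\nu=0$, then $G'$ is trivial. If $\nu\ge1$, then $|G'|\le p\nu$ for a prime $p$ dividing $|G|$, and $p\le2D$ by Corollary~\ref{cor:primes}. In either case $|G'|\le6^{d/3}$. By Proposition~\ref{prop:points}, applied to the kernel of $\Z^d\to G'$, every element of $G'$ is the image of an interior point of height $c$. So more than $\nu$ classes of $G$ contain an active point, which contradicts Theorem~\ref{thm:hodge}.

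Hence $|G|\le\nu\le6^{d/3}$, and Proposition~\ref{prop:points} applies to $\Lambda_0$. It gives an active point of height $c$ in the class $\chi=0$.
\end{proof}

Together with Theorem~\ref{thm:volume} and \cite{LZ91}, this gives the announced local version of Batyrev's theorem.

\begin{cor}\label{cor:finite}
A lattice polytope $P$ of width at least $1000$ with $\ell^*_P(1)\le N$ satisfies
\[
\dim(P)\le6N\qquad\text{and}\qquad\vol_\Z(P)\le(12N+2)^{12N+2}.
\]
In particular, up to isomorphism and in all dimensions together, only finitely many lattice polytopes of width at least $1000$ have a given Hodge vector.
\end{cor}

Taking $N=0$ here and in Corollary~\ref{cor:fixed} settles the question raised in \cite[Section~3.5]{BKN}.

\begin{cor}\label{cor:thin}
The width of thin polytopes is bounded independently of the dimension. In each dimension, all but finitely many thin polytopes have width one.
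\end{cor}

\subsection{How wide is wide enough?}

The width was used in two ways in the proof of Theorem~\ref{thm:main}. To count regular classes, width $3$ already suffices: by Proposition~\ref{prop:count}, if $r\ge2$ then both $r$ and $|G|$ are bounded in terms of $\nu(P)$. The large constant comes only from Proposition~\ref{prop:points}. Example~\ref{ex:two} shows that width $2$ is not enough, and Corollary~\ref{cor:simplex} shows that width $3$ is enough for simplices. We leave the remaining range open.

\begin{question}
Are there, for each $N$, only finitely many lattice polytopes of width at least $3$ with $\ell^*_P(1)\le N$? Does $\ell^*_P(1)$ grow exponentially with the dimension for such polytopes?
\end{question}

\end{document}
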